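\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\vc}{\mathbin{;}}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[three strict compositions]{homotopy types with three strict compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every homotopy type is the classifying space of a simplicially enriched 3-category with weak units in which all three compositions, whiskerings included, are strictly associative and strictly interchange. This is the realization statement of Simpson's conjecture for composition along cells of dimension at most two, with no truncation or connectivity hypothesis. The model is explicit: its 3-cells are homomorphisms between free products of contractible simplicial groups. Consequences for maps and for truncated homotopy types are also given.
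\end{abstract}
\maketitle

\section*{Introduction}

The paths in a space, the homotopies between them, and so on, can be composed in one direction for each dimension, and the laws governing these compositions hold at first only up to higher homotopy. One would like to know how many of these laws can be imposed on the nose without losing homotopy types. The first composition can be made entirely strict, since every space is the classifying space of a simplicial groupoid \cite{DK}. The first two cannot, because the Eckmann--Hilton argument then turns the endomorphisms of an identity 1-cell into a commutative monoid. Kapranov and Voevodsky \cite{KV} proposed strict $\omega$-categories with weak inverses as models, but Simpson \cite{Simpson} showed that these miss the 3-type of $S^2$. He conjectured that the identities alone are to blame, and that all homotopy types are modelled by higher groupoids with strict associativity, strict interchange and weak units.

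The published positive results known to us are of two kinds. The first kind restricts the spaces: Joyal and Kock \cite{JK} realized all simply connected 3-types. The second restricts the composites. Henry gave a precise general form of the conjecture \cite{Henry1} and proved a version in which strictness is required only of \emph{regular} composites, whose boundaries are spheres \cite{Henry2}. Chanavat and Hadzihasanovic \cite{CH} obtained a result of this kind for $(\infty,n)$-categories. Regularity excludes, for instance, the horizontal composite of two 2-cells.

Here we restrict neither the spaces nor the shapes of composites, and count instead the directions in which composition is strict. By passing to classifying spaces of iterated hom-objects, Simpson's conjecture predicts for each $k$ that every homotopy type has a model with sets of cells below dimension $k$, spaces of $k$-cells, and $k$ strictly associative and strictly interchanging compositions. Our main result (Theorem \ref{thm:main}) proves this for $k=3$. The only laws left weak are invertibility and the unit laws in dimensions one and two.

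As in \cite{KV} and \cite{JK}, a 2-cell of the model is a labelled planar diagram. One would like a 3-cell to be a map of diagrams over the given space and relative to the boundary, since such maps glue strictly. Among spaces this fails twice over. The boundary circle of a pinched diagram is not embedded, and gluing destroys fibrancy over the target. Among simplicial groups both difficulties disappear. The comultiplication $\ZZ\to\ZZ*\ZZ$ is the inclusion of a free factor, and a \emph{nonempty} free product of surjections is a surjection. The interchange law then comes from Artin's braiding automorphism of a free product \cite{Artin}, which Freyd and Yetter \cite{FY} used to construct braided categories. The device of replacing a point by a contractible object over it is familiar from other rigidification theorems, such as \cite{NS}.

We do not prove the full conjecture. We make no claim about a fourth strict composition for arbitrary spaces, nor about the equivalence of homotopy categories which Simpson also predicts.

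Section \ref{sec:units} defines the structures in question and identifies their path spaces. Section \ref{sec:model} constructs the model and proves Theorem \ref{thm:main}. Section \ref{sec:consequences} treats maps and truncated homotopy types. The standard results that we use are stated in Appendix \ref{app}.

\subsection*{Notation and conventions}

A \emph{space} is a simplicial set, and \emph{contractible} means weakly contractible. Simplicial categories and groupoids are enriched in spaces, and we compose their arrows in diagrammatic order. The realization $|Z|$ of a simplicial space $Z_\bullet$ is its diagonal, which is also the coend of the spaces $Z_n\times\Delta^n$. The classifying space $B\CC$ is the realization of the nerve. Homotopy colimits are realizations of bar constructions.

We write $\Path_Z(a,b)$ for the fibre of $Z^{\Delta^1}\to Z\times Z$ over $(a,b)$, replacing $Z$ by $\mathrm{Ex}^\infty Z$ if it is not a Kan complex. The map $Z_1\times\Delta^1\to|Z|$ gives in particular a canonical map $\CC(a,b)\to\Path_{B\CC}(a,b)$. If $\CC$ is a non-unital simplicial category, then $\CC^+$ is obtained by freely adjoining identities.

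An $m$-simplex of the space of homomorphisms between simplicial groups $G$ and $G'$ is a natural family of homomorphisms $G_k\to G'_k$ indexed by the maps $[k]\to[m]$. Formulas involving such simplices are to be read for each member of the family, with vertices regarded as degenerate $k$-simplices.

\section{Weak units}\label{sec:units}

Whiskering by a cell is most easily described as composition with its identity. Following \cite{Henry1}, we therefore present a non-unital structure as a strict one whose identities are purely formal.

\subsection{The definition}

A \textbf{simplicial 3-category} $\KK$ is a category enriched in categories enriched in simplicial categories, always with respect to the cartesian product. It has sets of objects $x,y,\dots$, of 1-cells $p,q,\dots$ and of 2-cells $\alpha,\beta,\dots$. For parallel 2-cells it has a space $\KK(\alpha,\beta)$ of 3-cells. We write $\otimes$ for composition along an object and $\vc$ for composition along a 1-cell. These two compositions and composition along a 2-cell are strictly associative and unital, and any two of them strictly interchange.

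\begin{definition}
A 1-cell or 2-cell is \textbf{proper} if it is not an identity. We call $\KK$ \textbf{positive} if the following hold.
\begin{enumerate}
\item A composite of two 1-cells, or of two 2-cells, is proper as soon as one of its factors is.
\item The source and target of a proper 2-cell are proper.
\item If $\alpha$ is an identity 2-cell, then $\KK(\alpha,\alpha)=\Delta^0$, and $\KK(\alpha,\beta)$ and $\KK(\beta,\alpha)$ are empty for $\beta\neq\alpha$.
\end{enumerate}
\end{definition}

Deleting the identity 1-cells and 2-cells from a positive $\KK$ leaves a non-unital structure with all of its composites and whiskerings. Since $B$ preserves products, we can extract from it three kinds of possibly non-unital simplicial category.
\begin{itemize}
\item For parallel proper 1-cells $p$ and $q$, the objects of $\KK_{p,q}$ are the proper 2-cells $p\Rightarrow q$, and its hom-spaces are the $\KK(\alpha,\beta)$. It has identities.
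\item For objects $x$ and $y$, the objects of $\KK_{x,y}$ are the proper 1-cells $x\to y$, and its hom-spaces are the $B\KK_{p,q}$.
\item The objects of $\KK_*$ are those of $\KK$, and its hom-spaces are the $B(\KK_{x,y}^+)$.
\end{itemize}
The \textbf{classifying space} of $\KK$ is $B\KK:=B(\KK_*^+)$. By positivity this is the usual diagonal of the iterated nerve of $\KK$.

\begin{definition}\label{def:groupoid}
A possibly non-unital simplicial category $\CC$ is \textbf{grouplike} if $\pi_0\CC$ has identities and inverses, and composition with any vertex, on either side, is a weak equivalence of hom-spaces. A positive $\KK$ is a \textbf{simplicial 3-groupoid with weak units} if $\KK_*$, all the $\KK_{x,y}$ and all the $\KK_{p,q}$ are grouplike.
\end{definition}

The weak units are the proper cells $e$ which represent identities in $\pi_0$. For such a cell, composition with $e$ is an equivalence and $ee$ is equivalent to $e$.

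\subsection{Path spaces}

The following lemma is a variant of a standard delooping argument (cf.~\cite{Segal,ERW}).

\begin{lemma}\label{lem:paths}
Let $\CC$ be grouplike. Let $\bar\CC$ be either $\CC^+$ or, if $\CC$ has identities, $\CC$ itself. Then the canonical map $\CC(a,b)\to\Path_{B\bar\CC}(a,b)$ is a weak equivalence for all $a$ and $b$.
\end{lemma}
\begin{proof}
Consider the functors $F=\CC(a,-)\subseteq R=\bar\CC(a,-)$ on $\bar\CC$, and choose a vertex $e$ of $\CC(a,a)$. Precomposition with $e$ is a natural map $R\to F$ whose restriction to $F$ is an objectwise weak equivalence. So a self-equivalence of $\hocolim F$ factors through the contractible space $\hocolim R$, and $\hocolim F$ is contractible.

Every vertex of a hom-space of $\bar\CC$ acts on $F$ by a weak equivalence. By (R2), $F(b)$ is therefore the homotopy fibre of $\hocolim F\to B\bar\CC$ over $b$. The map $\hocolim F\to\hocolim R$ is a weak equivalence over $B\bar\CC$. The homotopy fibre of $\hocolim R$ over $b$ is $\Path_{B\bar\CC}(a,b)$, and $R(b)$ maps to it by the canonical map.
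\end{proof}

It follows that a functor between grouplike categories induces a weak equivalence of classifying spaces exactly when it is a weak equivalence on hom-spaces and is essentially surjective on $\pi_0$. Definition \ref{def:groupoid} thus unwinds to Simpson's inductive definition \cite{Simpson}, with spaces in place of sets at the last stage. It also follows that $\KK(\alpha,\beta)$, for proper $\alpha$ and $\beta$, is a threefold iterated path space of $B\KK$.

\section{The model}\label{sec:model}

We fix a simplicial groupoid $\GG$ and construct a simplicial 3-groupoid with weak units whose classifying space is weakly equivalent to $B\GG$.

\subsection{Disks}

\begin{definition}
Let $x$ be an object of $\GG$ and $g$ a vertex of $\GG(x,x)$. A \textbf{disk with boundary $g$} is a triple $(G,\gamma,\xi)$ consisting of
\begin{enumerate}
\item a contractible simplicial group $G$;
\item a vertex $\gamma$ of $G$ such that the homomorphism $\ZZ\to G$, $1\mapsto\gamma$, is a cofibration;
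\item a homomorphism $\xi\colon G\to\GG(x,x)$ such that $\xi(\gamma)=g$ and the image of $\xi$ is the identity component.
\end{enumerate}
For disks with the same boundary, $\Map(G,G')$ is the space of homomorphisms $F$ satisfying $F(\gamma)=\gamma'$ and $\xi'F=\xi$.
\end{definition}

By (G2), the condition on the image says that $\xi$ is a fibration. So disks with boundary $g$ are cofibrant and fibrant objects in the simplicial model category of simplicial groups under $\ZZ$ and over $\GG(x,x)$, and $\Map$ is the mapping space of that category. For a disk $G$, the space $P(G):=\Path_G(\gamma,1)$ is a contractible Kan complex, and $\xi$ induces a fibration $P(G)\to\Path_{\GG(x,x)}(g,1)$.

\begin{lemma}\label{lem:disks}
Disks have the following properties.
\begin{enumerate}
\item If $G$ and $G'$ are disks with boundaries $g,g'\in\GG(x,x)$, then $G*G'$, with the vertex $\gamma\gamma'$ and the homomorphism induced by $\xi$ and $\xi'$, is a disk with boundary $gg'$. Conjugating $\xi$ by a vertex $h$ of $\GG(w,x)$ gives a disk with boundary $hgh^{-1}$.
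\item For every edge $\ell$ from $g$ to $1$ in $\GG(x,x)$ there are a disk $G$ with boundary $g$ and a vertex $\lambda$ of $P(G)$ with $\xi\lambda=\ell$.
\item Let $G$ and $G'$ be disks with the same boundary and $\lambda$ a vertex of $P(G)$. Then $F\mapsto F\lambda$ is a weak equivalence from $\Map(G,G')$ to the fibre of $P(G')$ over $\xi\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The elements $\gamma\gamma'$ and $\gamma'$ form a basis of the free group on $\gamma$ and $\gamma'$. Hence the map $\ZZ\to\ZZ*\ZZ$ given by $1\mapsto\gamma\gamma'$ is a cofibration, and so is its composite with $\ZZ*\ZZ\to G*G'$. The map $1\to G$ is a trivial cofibration, so its pushout $G'\to G*G'$ is one too, and $G*G'$ is contractible. The image of $G*G'$ is generated by the images of $G$ and $G'$, and is therefore the identity component. The claim about conjugation is clear.

(2) Let $J$ be the free simplicial group on $\Delta^1$, pointed at its final vertex, and let $\gamma\in J$ be the initial vertex. By (G3), $J$ is contractible and $\ZZ\to J$ is a cofibration. Factor the homomorphism $J\to\GG(x,x)$ classifying $\ell$ as a trivial cofibration $J\to G$ followed by a fibration.

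(3) The edge $\lambda$ classifies a homomorphism $J\to G$. This is a weak equivalence between cofibrant objects under $\ZZ$ and over $\GG(x,x)$. Since $G'$ is fibrant, $\Map(G,G')\to\Map(J,G')$ is a weak equivalence. Its target is the fibre in question.
\end{proof}

We fix a set $\mathfrak D$ of disks which contains a disk as in (2) for every $x$, $g$ and $\ell$.

\subsection{Diagrams}

The objects of our model $\KK$ are those of $\GG$. Its 1-cells $p\colon x\to y$ are the finite words of composable vertices of hom-spaces of $\GG$ leading from $x$ to $y$. They are composed by concatenation, and the empty words are the identities. We write $\val p\in\GG(x,y)$ for the product of the word $p$.

The 2-cells are labelled pasting schemes in the sense of Power \cite{Power}, which we describe directly. Consider finite directed graphs whose vertices are labelled by objects and whose edges are labelled compatibly by vertices of hom-spaces of $\GG$. We equip such a graph $\alpha$ with two directed paths $s(\alpha)$ and $t(\alpha)$ from a vertex $l$ to a vertex $r$, and with a finite set of \emph{faces}. Each face has an input path and an output path with common endpoints, and a label in $\mathfrak D$. We write $\alpha\colon p\Rightarrow q$ if $s(\alpha)$ spells $p$ and $t(\alpha)$ spells $q$.

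\begin{definition}
The \textbf{diagrams} form the smallest class of such structures which is closed under isomorphism and contains the following.
\begin{enumerate}
\item For each word $p$, the linear graph $1_p$ spelling $p$, with no faces.
\item For parallel \emph{nonempty} words $p$ and $q$, and a disk in $\mathfrak D$ with boundary $\val p\val q^{-1}$, the \textbf{elementary diagram} $p\Rightarrow q$. It consists of two simple paths which meet only at their endpoints and are the input and output of a single face, labelled by the disk.
\item For diagrams $\alpha$ from $x$ to $y$ and $\beta$ from $y$ to $z$, the diagram $\alpha\otimes\beta$ obtained by identifying the vertex $r$ of $\alpha$ with the vertex $l$ of $\beta$. Its paths are $s(\alpha)s(\beta)$ and $t(\alpha)t(\beta)$.
\item For diagrams $\alpha\colon p\Rightarrow q$ and $\beta\colon q\Rightarrow q'$, the diagram $\alpha\vc\beta$ obtained by identifying $t(\alpha)$ with $s(\beta)$. Its paths are $s(\alpha)$ and $t(\beta)$.
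\end{enumerate}
\end{definition}

By induction, diagrams are connected, their paths $s$ and $t$ are simple, and $\alpha$ and $\beta$ embed in $\alpha\otimes\beta$ and in $\alpha\vc\beta$.

\begin{lemma}\label{lem:rigid}
There is at most one isomorphism between two diagrams.
\end{lemma}
\begin{proof}
The following properties hold in cases (1) and (2) and are preserved by (3) and (4). Each edge lies in the input of at most one face, and no edge of $t(\alpha)$ lies in any input. Each edge lies in $s(\alpha)$ or in some output. The faces can be ordered so that the input of each consists of edges of $s(\alpha)$ and of earlier outputs.

An isomorphism is determined on $s(\alpha)$. If it is determined on the input of a face, which is nonempty, then it is determined on that face and hence on its output. Induction along the order gives the claim.
\end{proof}

The 2-cells of $\KK$ are the isomorphism classes of diagrams. By Lemma \ref{lem:rigid} we may identify isomorphic diagrams without ambiguity. The two sides of each associativity, unit or interchange law are glued from the same pieces along the same identifications, so we have a strict 2-category. A 2-cell is proper exactly when it has a face, and then its source and target are nonempty.

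Let $\Gamma(\alpha)$ be the following simplicial groupoid. Start with the free groupoid on the graph of $\alpha$. For each face $v$, adjoin its disk $G_v$ at the initial vertex of $v$, subject to the relation
\[
\gamma_v=\mathrm{input}(v)\,\mathrm{output}(v)^{-1}.
\]
The labels define a functor $\xi\colon\Gamma(\alpha)\to\GG$. We put
\[
G(\alpha):=\Gamma(\alpha)(l,l),\qquad \gamma_\alpha:=s(\alpha)\,t(\alpha)^{-1}\in G(\alpha).
\]

\begin{lemma}\label{lem:vankampen}
Write $s=s(\alpha)$. The inclusions of $\alpha$ and $\beta$ induce decompositions
\begin{align*}
G(\alpha\vc\beta)&=G(\alpha)*G(\beta), & \gamma_{\alpha\vc\beta}&=\gamma_\alpha\gamma_\beta,\\
G(\alpha\otimes\beta)&=G(\alpha)*s\,G(\beta)\,s^{-1}, & \gamma_{\alpha\otimes\beta}&=(s\gamma_\beta s^{-1})\,\gamma_\alpha.
\end{align*}
The group $G(1_p)$ is trivial. If $\alpha\colon p\Rightarrow q$ is proper, then $(G(\alpha),\gamma_\alpha,\xi)$ is a disk with boundary $\val p\val q^{-1}$.
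\end{lemma}
\begin{proof}
In each simplicial degree, the groupoid of a composite is the pushout of the connected groupoids $\Gamma(\alpha)$ and $\Gamma(\beta)$ along the free groupoid on a simple path or on a point. Choose spanning trees of the two graphs which contain that path. They show that the vertex group of the pushout at a common vertex is the free product of the two vertex groups. For $\alpha\vc\beta$ we use the vertex $l$. For $\alpha\otimes\beta$ we use the vertex at which the diagrams meet and then conjugate by $s$. The formulas for $\gamma$ follow from its definition.

The graph of $1_p$ is a tree. The graph of an elementary diagram is a circle whose fundamental group is generated by $\gamma_\alpha$, so in that case $G(\alpha)$ is the labelling disk. The last assertion now follows by induction from Lemma \ref{lem:disks}(1).
\end{proof}

\subsection{The three compositions}

For parallel proper 2-cells we set
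\[
\KK(\alpha,\alpha'):=\Map\bigl(G(\alpha),G(\alpha')\bigr).
\]
An identity 2-cell is given a single 3-cell, the identity of the trivial group, and no 3-cells to or from other 2-cells. Composition along a 2-cell is composition of homomorphisms.

Given $F\colon\alpha\to\alpha'$ and $H\colon\beta\to\beta'$, we use Lemma \ref{lem:vankampen} to define the other two composites, whenever the 2-cells are suitably composable. For $a\in G(\alpha)$ and $b\in G(\beta)$, with $s=s(\alpha)$ and $s'=s(\alpha')$, we put
\begin{align*}
(F\vc H)(a)&=F(a), & (F\vc H)(b)&=H(b),\\
(F\otimes H)(a)&=F(a), & (F\otimes H)(sbs^{-1})&=s'H(b)s'^{-1}.
\end{align*}
Both homomorphisms preserve $\gamma$, by the formulas of Lemma \ref{lem:vankampen}. Both commute with $\xi$; in the second case this holds because $s$ and $s'$ spell the same word.

\begin{proposition}\label{prop:strict}
With these compositions, $\KK$ is a positive simplicial 3-category.
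\end{proposition}
\begin{proof}
Free product is a simplicial functor of two variables. Hence $\vc$ and $\otimes$ are simplicial functors, which is to say that they interchange with composition along 2-cells. The unit laws and the associativity of $\vc$ are clear.

The group $G(\alpha\otimes\beta\otimes\delta)$ is generated by $G(\alpha)$, by the conjugate of $G(\beta)$ under $s(\alpha)$, and by the conjugate of $G(\delta)$ under $s(\alpha)s(\beta)$. Since $s(\alpha\otimes\beta)=s(\alpha)s(\beta)$, the two bracketings of a triple $\otimes$-composite are given by the same formula on each of these subgroups. So $\otimes$ is associative.

It remains to show, for $F_i\colon\alpha_i\to\alpha_i'$ and $H_i\colon\beta_i\to\beta_i'$, that
\[
\Phi:=(F_1\vc F_2)\otimes(H_1\vc H_2)\qquad\text{and}\qquad
\Psi:=(F_1\otimes H_1)\vc(F_2\otimes H_2)
\]
are equal. Put $s=s(\alpha_1)$, $m=t(\alpha_1)=s(\alpha_2)$ and $\gamma=\gamma_{\alpha_1}$, so that $m=\gamma^{-1}s$. Use primes for the corresponding data in the target. The common domain of $\Phi$ and $\Psi$ is generated by
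\[
G(\alpha_1),\qquad G(\alpha_2),\qquad s\,G(\beta_1)\,s^{-1},\qquad m\,G(\beta_2)\,m^{-1}.
\]
On the first three subgroups $\Phi$ and $\Psi$ agree by definition. For $b\in G(\beta_2)$, we use $F_1(\gamma)=\gamma'$ to obtain
\[
\Phi(mbm^{-1})=\Phi(\gamma^{-1}\,sbs^{-1}\,\gamma)
=\gamma'^{-1}s'H_2(b)s'^{-1}\gamma'
=m'H_2(b)m'^{-1}=\Psi(mbm^{-1}).
\]
Finally, positivity holds by construction.
\end{proof}

\begin{remark}
Taking $\alpha$ before $\beta$, or $\beta$ before $\alpha$, gives two decompositions of $G(\alpha\otimes\beta)$ as a free product. They differ by conjugating one factor by $\gamma_\alpha$, which is Artin's automorphism. The last calculation above is its naturality with respect to homomorphisms preserving $\gamma_\alpha$.
\end{remark}

\subsection{Comparison with $\GG$}

For a diagram $\alpha$ from $x$ to $y$, put $T(\alpha):=\Gamma(\alpha)(l,r)$. Each simplex of $T(\alpha)$ is uniquely of the form $a\,s(\alpha)$ with $a\in G(\alpha)$. Thus $T(\alpha)$ is a contractible Kan complex. It has vertices $s(\alpha)$ and $t(\alpha)$, and a map $\xi$ to $\GG(x,y)$. We let a 3-cell $F\colon\alpha\to\alpha'$ act by
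\[
F\bigl(a\,s(\alpha)\bigr):=F(a)\,s(\alpha').
\]
By Lemma \ref{lem:vankampen}, $T(\alpha)$ and $T(\beta)$ are subspaces of $T(\alpha\vc\beta)$. Composition in $\Gamma(\alpha\otimes\beta)$ gives a map $T(\alpha)\times T(\beta)\to T(\alpha\otimes\beta)$.

\begin{lemma}\label{lem:action}
The action of 3-cells commutes with $\xi$ and preserves the vertices $s$ and $t$. The composite $F\vc H$ restricts to $F$ on $T(\alpha)$ and to $H$ on $T(\beta)$. Moreover $(F\otimes H)(uv)=F(u)H(v)$ for $u\in T(\alpha)$ and $v\in T(\beta)$.
\end{lemma}
\begin{proof}
The first sentence holds because $t(\alpha)=\gamma_\alpha^{-1}s(\alpha)$. The restriction of $F\vc H$ to $T(\alpha)$ is $F$ by definition. In $T(\alpha\vc\beta)$ we have $b\,s(\beta)=b\gamma_\alpha^{-1}s(\alpha)$, and this is sent to $H(b)\gamma_{\alpha'}^{-1}s(\alpha')=H(b)s(\beta')$. For the last claim, write
\[
a\,s(\alpha)\,b\,s(\beta)=a\,\bigl(s(\alpha)\,b\,s(\alpha)^{-1}\bigr)\,s(\alpha\otimes\beta)
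\]
and apply the definition of $F\otimes H$.
\end{proof}

Let $N_n(x,y)$ be the simplicial category whose objects are the strings $\vec\alpha=(\alpha_1,\dots,\alpha_n)$ of $\vc$-composable 2-cells from $x$ to $y$, identities allowed, and whose arrows are strings of 3-cells. For $n=0$ it is the discrete category of 1-cells $x\to y$. Then $|BN_\bullet(x,y)|$ is the hom-space $\KK_*^+(x,y)$.

For such a string and $0\le i\le j\le n$, put $T_{ij}:=T(\alpha_{i+1}\vc\cdots\vc\alpha_j)\subseteq T_{0n}$. Here $T_{ii}$ is the single vertex given by the $i$th path of the string. Let $\Delta^{[i,j]}\subseteq\Delta^n$ be the face spanned by $i,i+1,\dots,j$. We define
\[
\Lambda(\vec\alpha)\subseteq T_{0n}^{\Delta^n}
\]
to be the space of maps which carry $\Delta^{[i,j]}$ into $T_{ij}$ for all $i\le j$.

\begin{lemma}\label{lem:lambda}
The space $\Lambda(\vec\alpha)$ is contractible.
\end{lemma}
\begin{proof}
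Let $\Lambda_k$ be the analogous space of maps defined only on the union of the $\Delta^{[i,j]}$ with $j-i\le k$. Then $\Lambda_0$ is a point and $\Lambda_n=\Lambda(\vec\alpha)$. The restriction $\Lambda_k\to\Lambda_{k-1}$ is a pullback of the product, over $j-i=k$, of the maps
\[
T_{ij}^{\Delta^{[i,j]}}\longrightarrow T_{ij}^{\Delta^{[i,j-1]}\cup\Delta^{[i+1,j]}}.
\]
These are trivial fibrations, because $T_{ij}$ is a contractible Kan complex.
\end{proof}

By Lemma \ref{lem:action}, $\Lambda$ is a simplicial functor on $N_n(x,y)$. Restriction along $\theta\colon[m]\to[n]$ gives natural maps $\Lambda(\vec\alpha)\to\Lambda(\theta^*\vec\alpha)$. We therefore have a simplicial space $E_\bullet(x,y)$, and its realization, given by
\[
E_n(x,y):=\hocolim_{N_n(x,y)}\Lambda,\qquad E(x,y):=|E_\bullet(x,y)|.
\]
The projection $\pi\colon E_n(x,y)\to BN_n(x,y)$ is a weak equivalence, by Lemma \ref{lem:lambda} and (R1). Since 3-cells commute with $\xi$, there are also maps $E_n(x,y)\to\GG(x,y)^{\Delta^n}$ induced by $\xi$. These are compatible with the simplicial operators and define a map $\varepsilon\colon E(x,y)\to\GG(x,y)$.

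By interchange, entrywise $\otimes$ is a functor $N_n(x,y)\times N_n(y,z)\to N_n(x,z)$ compatible with the simplicial operators. Pointwise composition gives associative maps
\[
\Lambda(\vec\alpha)\times\Lambda(\vec\beta)\longrightarrow\Lambda(\vec\alpha\otimes\vec\beta),
\]
which are natural by the last claim of Lemma \ref{lem:action}. Bar constructions and realization commute with finite products. Hence the $E(x,y)$ are the hom-spaces of a simplicial category $E$, and we have simplicial functors
\begin{equation}\label{eq:zigzag}
\KK_*^+\xleftarrow{\ \pi\ }E\xrightarrow{\ \varepsilon\ }\GG
\end{equation}
which are the identity on objects. The first is a weak equivalence on hom-spaces. The empty word contributes an isolated point to $E(x,x)$. So $E=(E^\circ)^+$, where $E^\circ$ is the part of $E$ lying over $\KK_*$.

\begin{proposition}\label{prop:local}
Let $p,q\colon x\to y$ be nonempty words and put $Y=\GG(x,y)$. Then $\KK_{p,q}$ is grouplike, and the map
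\[
E_{p,q}:=\hocolim_{\alpha\in\KK_{p,q}}\Lambda(\alpha)\longrightarrow\Path_Y(\val p,\val q)
\]
induced by $\xi$ is a weak equivalence.
\end{proposition}
\begin{proof}
A vertex of $\KK(\alpha,\alpha')$ is a weak equivalence between cofibrant and fibrant objects, and hence a simplicial homotopy equivalence. So $\pi_0\KK_{p,q}$ is a groupoid. As $\KK_{p,q}$ has identities, it is grouplike.

Here $\Lambda(\alpha)=\Path_{T(\alpha)}(s(\alpha),t(\alpha))$. Right multiplication by $t(\alpha)^{-1}$ identifies it with $P(G(\alpha))$, naturally in $\alpha$. Right multiplication by $\val q^{-1}$ correspondingly identifies $\Path_Y(\val p,\val q)$ with $\Path_{\GG(x,x)}(\val p\val q^{-1},1)$. In particular each $\Lambda(\alpha)\to\Path_Y(\val p,\val q)$ is a fibration.

Let $\ell$ be a vertex of $\Path_Y(\val p,\val q)$, and write $\Lambda(\alpha)_\ell$ for the fibre over it. By (R3), the homotopy fibre of our map over $\ell$ is $\hocolim_\alpha\Lambda(\alpha)_\ell$. By the choice of $\mathfrak D$, there are an elementary diagram $\alpha_0\colon p\Rightarrow q$ and a vertex $\lambda$ of $\Lambda(\alpha_0)_\ell$. By Lemma \ref{lem:disks}(3), evaluation at $\lambda$ is a natural weak equivalence
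\[
\KK(\alpha_0,-)\longrightarrow\Lambda(-)_\ell .
\]
The homotopy colimit of a representable functor is contractible. Thus all homotopy fibres of our map are contractible.
\end{proof}

\begin{proposition}\label{prop:homs}
For all $x$ and $y$, the category $\KK_{x,y}$ is grouplike and $\varepsilon\colon E^\circ(x,y)\to\GG(x,y)$ is a weak equivalence.
\end{proposition}
\begin{proof}
Put $Y=\GG(x,y)$. For nonempty words $p$ and $q$ we now have weak equivalences
\[
B\KK_{p,q}\longleftarrow E_{p,q}\longrightarrow\Path_Y(\val p,\val q).
\]
Consider the part of $E_2(x,y)$ lying over pairs of proper 2-cells $p\Rightarrow q\Rightarrow q'$. It maps by a weak equivalence to $B\KK_{p,q}\times B\KK_{q,q'}$, and it maps to the space of 2-simplices of $Y$ with vertices $\val p,\val q,\val{q'}$. Both maps commute with the three face maps. Hence, under the weak equivalences above, composition in $\KK_{x,y}$ corresponds up to homotopy to concatenation of paths in $Y$. It follows that $\KK_{x,y}$ is grouplike.

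Now consider the maps
\[
E_{p,q}\longrightarrow\Path_{E^\circ(x,y)}(p,q)\xrightarrow{\ \varepsilon\ }\Path_Y(\val p,\val q),
\]
the first of which comes from $E_1\times\Delta^1\to|E_\bullet|$. Under $\pi$, the first map corresponds to the canonical map of Lemma \ref{lem:paths} for $\KK_{x,y}$, so it is a weak equivalence. The composite is the weak equivalence of Proposition \ref{prop:local}. Hence the second map is a weak equivalence for all $p$ and $q$.

Every component of $E^\circ(x,y)$ contains a nonempty word, and every vertex of $Y$ is the product of a one-letter word. So $\varepsilon$ is bijective on components and induces weak equivalences on loop spaces at a point of each component.
\end{proof}

We can now assemble these results.

\begin{theorem}\label{thm:main}
Every space is weakly equivalent to the classifying space of a simplicial 3-groupoid with weak units.
\end{theorem}
\begin{proof}
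By (G4) we may assume that the space is $B\GG$ for a simplicial groupoid $\GG$. Let $\KK$ be the positive simplicial 3-category of Proposition \ref{prop:strict}. The categories $\KK_{p,q}$ and $\KK_{x,y}$ are grouplike by Propositions \ref{prop:local} and \ref{prop:homs}. The functors $\KK_*\leftarrow E^\circ\to\GG$ are the identity on objects and weak equivalences on hom-spaces. Since $\GG$ is grouplike, so are $E^\circ$ and $\KK_*$. Thus $\KK$ is a simplicial 3-groupoid with weak units.

Applying $B$ to \eqref{eq:zigzag} gives maps
\[
B\KK\longleftarrow BE\longrightarrow B\GG.
\]
The first is a weak equivalence by (R1). The second is bijective on vertices. By Lemma \ref{lem:paths}, applied to $E=(E^\circ)^+$ and to $\GG$, it induces weak equivalences on the path spaces between all pairs of vertices. Hence it is a weak equivalence too.
\end{proof}

\begin{remark}
The identity 3-cells of the model are strict, but its units in dimension two cannot be made so. If $\KK(1_p,1_p)$ itself had the homotopy type of the triple loop space, then the Eckmann--Hilton argument would make that space a simplicial commutative monoid. Nor can one dispense with the many parallel 1-cells: Kock \cite{Kock} showed that strictly associative 3-groupoids with weak units, one object and one 1-cell already fail to realize all simply connected 3-types.
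\end{remark}

\section{Maps and truncations}\label{sec:consequences}

\subsection{Maps}

The construction is functorial for those functors of simplicial groupoids which preserve disks, and there are enough of these to represent every map.

\begin{corollary}
Every map of spaces is weakly equivalent to $Bf$ for a strict functor $f\colon\KK\to\KK'$ of simplicial 3-groupoids with weak units which preserves proper cells.
\end{corollary}
\begin{proof}
By (G4), represent the map by a functor $u\colon\GG\to\GG'$ which is a Kan fibration on hom-spaces. Then $u$ maps the identity component of each vertex group onto an identity component. So postcomposition with $u$ takes disks to disks. Choose $\mathfrak D'$ to contain the images of the members of $\mathfrak D$.

Relabelling along $u$ takes diagrams to diagrams and leaves $\Gamma(\alpha)$ unchanged. A homomorphism over $\GG$ is also one over $\GG'$. This defines $f$, together with a map between the two instances of \eqref{eq:zigzag}.
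\end{proof}

\subsection{Truncated homotopy types}

For a space of low truncation level, the spaces of 3-cells can be replaced by discrete data without disturbing the three strict compositions.

\begin{corollary}
For $n=3$ and $n=4$, every homotopy $n$-type is the classifying space of a strict $n$-category whose identity 1-cells and 2-cells are formal, and which is an $n$-groupoid with weak units once they are deleted.
\end{corollary}
\begin{proof}
Let $\KK$ be a model given by Theorem \ref{thm:main}. By Lemma \ref{lem:paths}, each space $\KK(\alpha,\beta)$ is an $(n-3)$-type. Replace it by its set of components if $n=3$, and by the nerve of its fundamental groupoid if $n=4$. Both functors preserve finite products, so the result is a 3-category enriched in sets or in groupoids, and hence a strict $n$-category. The natural map from $\KK$ is the identity on cells of dimension at most two and a weak equivalence on the spaces of 3-cells. The conditions of Definition \ref{def:groupoid} and the weak homotopy type of the classifying space are therefore unchanged.
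\end{proof}

\appendix
\section{Realizations and simplicial groups}\label{app}

\subsection{Realizations}

We use the following standard facts (see \cite{GJ,Segal,Puppe,ERW}).
\begin{itemize}
\item[(R1)] Realization preserves finite products and takes levelwise weak equivalences to weak equivalences. The homotopy colimit of a representable simplicial functor is contractible.
\item[(R2)] Let $Z_\bullet\to W_\bullet$ be a map of simplicial spaces such that the square associated with each simplicial operator is homotopy cartesian. Then $Z_0$ is the homotopy pullback of $|Z|\to|W|$ along $W_0\to|W|$.
\item[(R3)] Let $Z_\bullet$ be a simplicial space over a fixed space $W$. The homotopy fibre of $|Z|\to W$ over a vertex is the realization of the homotopy fibres of the maps $Z_n\to W$.
\end{itemize}

\subsection{Simplicial groups and groupoids}

For (G1)--(G3) see \cite[II.3]{Quillen}. For (G4) see \cite{DK} and \cite[V.7]{GJ}.
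\begin{itemize}
\item[(G1)] Simplicial groups form a simplicial model category whose fibrations and weak equivalences are those of the underlying spaces. The categories of objects under one simplicial group and over another inherit this structure.
\item[(G2)] A homomorphism $G\to H$ is a fibration if and only if $G\to H\times_{\pi_0H}\pi_0G$ is surjective. For connected $G$, this says that its image is the identity component of $H$.
\item[(G3)] The free group functor on pointed spaces is a simplicial left adjoint to the forgetful functor. It preserves cofibrations and trivial cofibrations.
\item[(G4)] Every space is weakly equivalent to $B\GG$ for a simplicial groupoid $\GG$. Every map of spaces is weakly equivalent to $Bu$ for a functor $u$ of simplicial groupoids which is a Kan fibration on hom-spaces.
\end{itemize}

\end{document}
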